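\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\up}{\underline p}
\KOMAoptions{abstract=true}
\setkomafont{title}{\normalfont\Large}
\title{Does the Keller--Segel consumption model with singular sensitivity admit generalized solutions in higher dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
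The no-flux problem for
\[
\begin{cases}
u_t=\Delta u-\nabla\cdot\big(uS(x,t,u,v)\nabla\ln v\big),\\
v_t=\Delta v-uv
\end{cases}
\]
is shown to have a global generalized solution in every smooth, bounded domain $\Omega\subset\R^n$, $n\ge2$, for every bounded matrix-valued $S$, every nonnegative $u_0\in L^1(\Omega)$ and every bounded, positive $v_0$ with $\ln v_0\in L^1(\Omega)$.

For $n\ge3$, even when $S$ is a constant, comparable results have required radial symmetry, small data, enhanced diffusion or superlinear damping. Our solutions satisfy the signal equation exactly and, for locally Lipschitz $S$, coincide with a strong solution as long as the latter exists.

The total mass is only asserted not to exceed its initial value. An example shows that, for general $S$ and all $n\ge3$, strong solutions can collapse into a Dirac mass and their limits can lose mass.
\end{abstract}

\section{Introduction}

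In 1971, Keller and Segel \cite{KS} explained the traveling bands formed by bacteria through a model in which cells consume a nutrient and respond to its relative, rather than absolute, gradient. This system is one of the origins of the mathematical theory of chemotaxis, surveyed in \cite{BBTW}. Nevertheless, its solution theory in three dimensions has remained incomplete, even within the weak frameworks described in \cite{LW20}.

We study the problem
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot\big(uS(x,t,u,v)\nabla\ln v\big), & x\in\Omega,\ t>0,\\
v_t=\Delta v-uv, & x\in\Omega,\ t>0,\\
\big(\nabla u-uS(x,t,u,v)\nabla\ln v\big)\cdot\nu=0,\quad\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega,
\end{cases}
\end{equation}
in a smooth, bounded domain $\Omega\subset\R^n$. The cell density $u$ and the nutrient concentration $v$ both diffuse, the nutrient is consumed upon contact (term $-uv$), and the cells drift with velocity $S\nabla\ln v$. The model in \cite{KS} corresponds to a constant $S\equiv\chi>0$, while matrices account for rotational components of the flux \cite{XO}. The analytical difficulty is that consumption drives $v$ towards zero, exactly where the sensitivity is singular.

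We first recall what is known for constant $S$. Global classical solutions exist in one dimension \cite{TWW} and, for the Cauchy problem in two and three dimensions, near constant states \cite{WXY}. For large data and $n=2$, Winkler \cite{W16} constructed global generalized solutions which conserve mass; see \cite{GS} for a finite element approach. His proof relies on the Moser--Trudinger inequality and is thus tied to the plane. For $n\ge3$, he obtained global renormalized solutions under the assumption of radial symmetry \cite{W18}.

Without symmetry, large-data results in higher dimensions have been achieved for modified systems. If $\Delta u$ is replaced by diffusion of porous medium type with exponent $m$, then locally bounded solutions exist for $m>1+\frac n4$ \cite{L17} and generalized solutions for $m>1+\frac{n-2}{2n}$ \cite{YL}. Alternatively, generalized solutions exist once a quadratic \cite{LL}, or merely superlinear \cite{F23}, degradation term is added to the first equation.

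Two further lines of work are related to ours. When the sensitivity is bounded instead of singular, generalized solutions are available in all dimensions \cite{W15}. Moreover, Zhigun \cite{Z19} has treated a wide family of taxis systems in any dimension within a weaker framework of supersolutions with mass control, formulated through inequalities for functions of both unknowns.

To our knowledge, it has remained open whether the unmodified system \eqref{sys} has, for $n\ge3$ and general data, global solutions in which $v$ solves its equation and $\ln(u+1)$ is a supersolution of its own.

\paragraph{Main results.}
We answer this question affirmatively. Our assumptions are that, for some $K>0$,
\begin{equation}\label{S}
\begin{gathered}
S\colon\Omega\times(0,\infty)\times[0,\infty)\times(0,\infty)\to\R^{n\times n}\text{ is measurable in }(x,t),\\
\text{continuous in }(u,v),\text{ and has operator norm }|S|\le K,
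\end{gathered}
\end{equation}
and that
\begin{equation}\label{init}
0\le u_0\in L^1(\Omega),\qquad 0<v_0\in L^\infty(\Omega),\qquad\ln v_0\in L^1(\Omega).
\end{equation}

\begin{thm}\label{th1}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth, bounded domain and assume \eqref{S} and \eqref{init}. Then \eqref{sys} has a global generalized solution in the sense of Definition~\ref{def:gen}.
\end{thm}

Although the first equation enters that definition only through two inequalities, these suffice to single out a regular solution whenever there is one.

\begin{thm}\label{th2}
In the setting of Theorem~\ref{th1}, suppose that $S$ is Lipschitz continuous in $(u,v)$ on compact subsets of $[0,\infty)\times(0,\infty)$, uniformly in $(x,t)$. If \eqref{sys} has a strong solution on $[0,T)$ in the sense of Definition~\ref{def:strong}, then every global generalized solution with the same data coincides with it a.e.\ in $\Omega\times(0,T)$.
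\end{thm}

One of the two inequalities is $\io u(\cdot,t)\le\io u_0$. In contrast to the planar result \cite{W16}, we do not obtain equality. Under \eqref{S} alone, this reflects an actual phenomenon.

\begin{thm}\label{th3}
Let $n\ge3$ and $\Omega=B_1(0)$. There are $T>0$, a scalar function $\chi\in L^\infty(\Omega\times(0,\infty))$ and positive Lipschitz functions $u_0,v_0$ on $\Ob$ such that the following holds for $S=\chi(x,t)\,\mathrm{Id}$.
\begin{enumerate}
\item[(i)] Problem \eqref{sys} has a strong solution on $[0,T)$ with $u(\cdot,t)\overset{*}{\rightharpoonup}1+\delta_0$ in the sense of measures as $t\nearrow T$.
\item[(ii)] There are uniformly bounded functions $\chi_j$ with $\chi_j\to\chi$ a.e., and global strong solutions for the sensitivities $\chi_j\,\mathrm{Id}$ and the data $(u_0,v_0)$, which converge a.e.\ to a global generalized solution of \eqref{sys} satisfying
\[
\io u(\cdot,t)=\io u_0-1\qquad\text{for a.e. }t>T.
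\]
\end{enumerate}
\end{thm}

\begin{rem}
By Theorem~\ref{th2}, every generalized solution undergoes the collapse in (i). Hence Theorem~\ref{th1} provides a continuation beyond blow-up in this example. Blow-up in a parabolic--elliptic consumption model with repulsion and nonlinear diffusion was previously found in \cite{WW}.
\end{rem}

\begin{rem}
The function $\chi$ in Theorem~\ref{th3} is tailored to the solution. For constant $S\equiv\chi>0$ and $n\ge3$, we do not know whether the solutions from Theorem~\ref{th1} conserve mass.
\end{rem}

\paragraph{Main ideas.}
The basic estimates bound $\nabla\ln v$ and $\nabla\ln(u+1)$ in $L^2$. In order to pass to the limit in their product, one would like $\nabla\ln v$ to converge strongly along approximations. As Lemma~\ref{lem:defect} shows, this happens precisely if no mass is lost, so that Theorem~\ref{th3} rules out such an argument in our generality.

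We therefore allow the cells to concentrate and show that this does no harm. By an estimate going back to \cite{W15}, the product $uv$ is uniformly integrable (Lemma~\ref{lem:uv}). Thus concentration only occurs where $v$ vanishes, and $\nabla v$ does converge strongly (Lemma~\ref{lem:strong}).

In the key step, Lemma~\ref{lem:cut}, we multiply a bounded function of $\ln(u+1)$ by a cutoff which removes the region $\{-\ln v\gtrsim k\}$. As the cutoff varies slowly in $\ln v$, the resulting errors are of order $\frac1k$, and estimating them requires no more than the $L^1$ bound for $u$. Both truncations are then removed in the limit problem. Coupled functions of $u$ and $v$ also appear in \cite{LW17,Z19}, where they are part of the solution concept; here they are only a tool.

Theorem~\ref{th2} is proved by a relative entropy argument in the spirit of \cite{FN,Fi}. For Theorem~\ref{th3}, we prescribe a shrinking aggregate with a steep edge and show by comparison that it creates a signal gradient strong enough to confine it.

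\section{Solution concepts and regularized problems}

Until the end of Section~\ref{sec:ws}, we fix $\Omega$, $S$, $u_0$ and $v_0$ as in Theorem~\ref{th1}. Given a pair $(u,v)$, we abbreviate
\[
\ell:=\ln(u+1)\qquad\text{and}\qquad b:=\frac{u}{u+1}S(x,t,u,v)\nabla\ln v.
\]
The following combination of a logarithmic supersolution property with a mass inequality is due to Winkler \cite{W15}; we use it in the form given in \cite{YF}.

\begin{defn}\label{def:gen}
Let $u\in L^\infty((0,\infty);L^1(\Omega))$ and $v\in L^\infty(\Omega\times(0,\infty))$ satisfy $u\ge0$ and $v>0$ a.e.\ as well as
\[
\ell,\ \ln v\in L^2_\loc([0,\infty);W^{1,2}(\Omega)).
\]
We call $(u,v)$ a \emph{global generalized solution} of \eqref{sys} if
\begin{equation}\label{mass}
\io u(\cdot,t)\le\io u_0\qquad\text{for a.e. }t>0,
\end{equation}
if
\begin{equation}\label{super}
-\int_0^\infty\!\!\io\ell\varphi_t-\io\ln(u_0+1)\varphi(\cdot,0)\ge\int_0^\infty\!\!\io(\nabla\ell-b)\cdot(\varphi\nabla\ell-\nabla\varphi)
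\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\Ob\times[0,\infty))$, and if
\begin{equation}\label{weakv}
-\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)=-\int_0^\infty\!\!\io\nabla v\cdot\nabla\varphi-\int_0^\infty\!\!\io uv\varphi
\end{equation}
for all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$.
\end{defn}

\begin{defn}\label{def:strong}
Let $T\in(0,\infty]$. A \emph{strong solution} on $[0,T)$ is a pair of functions $u\ge0$ and $v>0$ on $\Ob\times[0,T)$ which are Lipschitz continuous on $\Ob\times[0,T']$ for all $T'<T$, attain the initial data, and satisfy
\begin{equation}\label{strongeq}
\io u_t\psi=-\io(u+1)(\nabla\ell-b)\cdot\nabla\psi,\qquad
\io v_t\psi=-\io\nabla v\cdot\nabla\psi-\io uv\psi
\end{equation}
for a.e.\ $t\in(0,T)$ and all $\psi\in W^{1,2}(\Omega)$. It is called \emph{global} if $T=\infty$.
\end{defn}

Since we will need compactness both for Theorem~\ref{th1} and for Theorem~\ref{th3}, we do not commit to a particular regularization.

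\begin{defn}\label{def:approx}
An \emph{approximating sequence} consists of global strong solutions $(u_j,v_j)$, $j\in\N$, of \eqref{sys} with sensitivities $S_j$ and data $(u_{0j},v_{0j})$ such that
\begin{itemize}
\item each $S_j$ satisfies \eqref{S} with the same $K$,
\item $S_j(x,t,\cdot,\cdot)\to S(x,t,\cdot,\cdot)$ locally uniformly in $[0,\infty)\times(0,\infty)$ for a.e.\ $(x,t)$,
\item $u_{0j}\to u_0$ and $\ln v_{0j}\to\ln v_0$ in $L^1(\Omega)$, and $A:=\sup_j\|v_{0j}\|_{L^\infty(\Omega)}<\infty$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:approx}
An approximating sequence exists.
\end{lem}

\begin{proof}
With the Neumann heat semigroup, set $u_{0j}:=e^{\Delta/j}u_0$ and $v_{0j}:=\exp(e^{\Delta/j}\ln v_0)$. These functions are smooth, have vanishing normal derivatives and converge as required, and $v_{0j}\le\|v_0\|_{L^\infty(\Omega)}$.

Extend $S$ by $S(x,t,0,v)$ to $u<0$, and by zero to all remaining arguments. We obtain $S_j$ by mollifying at scale $\frac1j$ and multiplying by cutoff functions which take values in $[0,1]$, have compact support in $\Omega\times(0,\infty)\times\R\times(0,\infty)$ and eventually equal $1$ on each compact subset of this set. Then $|S_j|\le K$. For compact $Y\subset\R\times(0,\infty)$, almost every $(x,t)$ is a Lebesgue point of the bounded measurable map $(x,t)\mapsto S(x,t,\cdot,\cdot)\in C^0(Y)$. This gives the convergence of $S_j$.

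As $S_j$ is smooth and compactly supported, standard parabolic theory (cf.\ \cite{LSU,W15}) yields a local solution of class $C^{2,1}$ up to $t=0$, with $u_j\ge0$, which can be continued as long as $u_j$ remains bounded. Choose $N_j\ge\|u_{0j}\|_{L^\infty(\Omega)}$ such that $S_j$ vanishes for $u\ge N_j$. Testing with $(u_j-N_j)_+$ shows $u_j\le N_j$. Thus the solution is global, and $v_j\ge e^{-N_jt}\min_{\Ob}v_{0j}>0$ by comparison.
\end{proof}

\section{A priori estimates}\label{sec:est}

In this section and the next, $(u_j,v_j)_{j\in\N}$ is an arbitrary approximating sequence, $\ell_j$ and $b_j$ are formed with $u_j$, $v_j$ and $S_j$, and constants do not depend on $j$. We put
\[
w_j:=\ln\frac A{v_j},\qquad w_{0j}:=\ln\frac A{v_{0j}},\qquad M:=\sup_j\io u_{0j},
\]
so that $|b_j|\le K|\nabla w_j|$. Inserting $\frac\psi{u_j+1}$ and $\frac\psi{v_j}$ into \eqref{strongeq} gives
\begin{align}
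\io\ell_{jt}\psi&=\io(\nabla\ell_j-b_j)\cdot(\psi\nabla\ell_j-\nabla\psi),\label{eql}\\
\io w_{jt}\psi&=-\io\nabla w_j\cdot\nabla\psi+\io(u_j-|\nabla w_j|^2)\psi\label{eqw}
\end{align}
for a.e.\ $t>0$ and all $\psi\in W^{1,2}(\Omega)$. Constant test functions already provide the first bounds.

\begin{lem}\label{lem:basic}
For all $t>0$, we have $\io u_j(\cdot,t)=\io u_{0j}$, $w_j(\cdot,t)\ge0$ and
\begin{equation}\label{wid}
\io w_j(\cdot,t)+\int_0^t\!\!\io|\nabla w_j|^2=\io w_{0j}+t\io u_{0j}.
\end{equation}
Moreover, $(w_j)_{j\in\N}$ and $(\ell_j)_{j\in\N}$ are bounded in $L^2((0,T);W^{1,2}(\Omega))$ for every $T>0$.
\end{lem}

\begin{proof}
Testing the two identities in \eqref{strongeq} with $1$ and $(v_j-A)_+$, respectively, yields the conservation of mass and $v_j\le A$. The choice $\psi\equiv1$ in \eqref{eqw} gives \eqref{wid}, and in \eqref{eql} it gives
\[
\ddt\io\ell_j\ge\frac12\io|\nabla\ell_j|^2-\frac{K^2}2\io|\nabla w_j|^2.
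\]
Since $0\le\io\ell_j\le\io u_j\le M$, the claim follows upon integrating in time and applying Poincar\'e's inequality.
\end{proof}

We cannot expect $(u_j)_{j\in\N}$ to be uniformly integrable. The consumption term, however, has this property. The argument is the one used in \cite{W15} for bounded sensitivities.

\begin{lem}\label{lem:uv}
For each $T>0$, there is $C>0$ such that $\int_0^T\!\io u_jv_j\ln(u_j+1)\le C$.
\end{lem}

\begin{proof}
We take $\psi=\ell_j$ in the equation for $v_j$ and $\psi=v_j$ in \eqref{eql} to obtain
\[
\ddt\io v_j\ell_j+\io u_jv_j\ell_j=-\io\nabla v_j\cdot\nabla\ell_j+\io(\nabla\ell_j-b_j)\cdot(v_j\nabla\ell_j-\nabla v_j).
\]
Because $v_j\le A$ and $|\nabla v_j|\le A|\nabla w_j|$, the right-hand side is bounded by a multiple of $\io(|\nabla\ell_j|^2+|\nabla w_j|^2)$. As $0\le\io v_j\ell_j\le AM$, Lemma~\ref{lem:basic} completes the proof.
\end{proof}

These estimates are sufficient to extract a limit.

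\begin{lem}\label{lem:conv}
There are $u$ and $v$ with the regularity and sign properties in Definition~\ref{def:gen} such that, with $w:=\ln\frac Av$, along a subsequence and for all $T>0$,
\begin{alignat}{2}
u_j\to u,\quad v_j&\to v&\qquad&\text{a.e.\ in }\Omega\times(0,\infty),\label{c1}\\
\ell_j\rightharpoonup\ell,\quad w_j&\rightharpoonup w&&\text{in }L^2((0,T);W^{1,2}(\Omega)),\label{c2}\\
w_j(\cdot,t)&\to w(\cdot,t)&&\text{in }L^2(\Omega)\text{ for a.e. }t>0,\label{c3}\\
u_jv_j&\to uv&&\text{in }L^1(\Omega\times(0,T)).\label{c4}
\end{alignat}
Furthermore, \eqref{mass} holds.
\end{lem}

\begin{proof}
Since $W^{n,2}(\Omega)\hookrightarrow W^{1,2}(\Omega)\cap L^\infty(\Omega)$, we infer from \eqref{eql} and \eqref{eqw} that
\[
\|\ell_{jt}\|_{(W^{n,2}(\Omega))^*}+\|w_{jt}\|_{(W^{n,2}(\Omega))^*}\le C\Big(1+M+\io|\nabla\ell_j|^2+\io|\nabla w_j|^2\Big).
\]
By Lemma~\ref{lem:basic} and the Aubin--Lions lemma \cite[Corollary~4]{Si}, a diagonal subsequence of $(\ell_j,w_j)$ converges in $L^2_\loc(\Ob\times[0,\infty))$ to a pair $(\ell,w)$ of nonnegative functions. We may assume that it also converges a.e.\ and satisfies \eqref{c2} and \eqref{c3}. Setting $u:=e^\ell-1$ and $v:=Ae^{-w}$, we obtain \eqref{c1}, and \eqref{mass} follows from Fatou's lemma.

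For measurable $E\subset\Omega\times(0,T)$ and $N>0$, Lemma~\ref{lem:uv} shows that
\[
\iint_Eu_jv_j\le AN|E|+\frac C{\ln(N+1)}.
\]
Hence \eqref{c4} results from Vitali's theorem.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

We pass to the subsequence from Lemma~\ref{lem:conv}. The gradients of $v_j$ are handled by the Cauchy sequence argument of \cite[Lemma~4.5]{W19} and \cite[Lemma~4.1]{YF}, which here only needs the duality of $L^1$ and $L^\infty$.

\begin{lem}\label{lem:strong}
For all $T>0$, we have $\nabla v_j\to\nabla v$ in $L^2(\Omega\times(0,T))$. Moreover, \eqref{weakv} holds.
\end{lem}

\begin{proof}
Testing the equation for $v_j-v_i$ with $v_j-v_i$ yields
\[
\int_0^T\!\!\io|\nabla(v_j-v_i)|^2\le\frac12\io(v_{0j}-v_{0i})^2+A\int_0^T\!\!\io|u_jv_j-u_iv_i|.
\]
We have $|v_{0j}-v_0|\le A\min\{1,|\ln v_{0j}-\ln v_0|\}$, so that $v_{0j}\to v_0$ in $L^2(\Omega)$. In view of \eqref{c4}, $(\nabla v_j)_{j\in\N}$ is therefore a Cauchy sequence, and its limit is $\nabla v$ by \eqref{c1}. Each $(u_j,v_j)$ satisfies \eqref{weakv} with $v_{0j}$ in place of $v_0$, and every term converges.
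\end{proof}

This controls $b_j$ where $v_j$ is not small. The next lemma shows that the remaining region can be discarded, provided $\ell$ is replaced by a bounded function of $\ell$.

\begin{lem}\label{lem:cut}
Let $g\in C^\infty([0,\infty))$ be such that $g(0)=0$, $0\le g'\le1$, $g''\le0$ and $g'$ has compact support. For nonnegative $\varphi\in C_c^\infty(\Ob\times[0,\infty))$, set
\[
Q(\ell,b):=(\nabla\ell-b)\cdot\Big(\big(g'(\ell)-g''(\ell)\big)\varphi\nabla\ell-g'(\ell)\nabla\varphi\Big).
\]
Then
\begin{equation}\label{gsuper}
-\int_0^\infty\!\!\io g(\ell)\varphi_t-\io g(\ln(u_0+1))\varphi(\cdot,0)\ge\int_0^\infty\!\!\io Q(\ell,b).
\end{equation}
\end{lem}

\begin{proof}
Choose $T$ such that $\varphi$ vanishes for $t\ge T$. Fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$, and let $\zeta_k:=\zeta(\frac\cdot k)$ for $k\in\N$.

We add \eqref{eql} with $\psi=g'(\ell_j)\zeta_k(w_j)\varphi$ to \eqref{eqw} with $\psi=g(\ell_j)\zeta_k'(w_j)\varphi$. An integration in time gives
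\begin{equation}\label{cutid}
\begin{split}
&-\int_0^T\!\!\io g(\ell_j)\zeta_k(w_j)\varphi_t-\io g(\ln(u_{0j}+1))\zeta_k(w_{0j})\varphi(\cdot,0)\\
&\qquad=\int_0^T\!\!\io\zeta_k(w_j)Q(\ell_j,b_j)+E_{jk},
\end{split}
\end{equation}
where
\begin{align*}
E_{jk}:={}&-\int_0^T\!\!\io g'(\ell_j)\zeta_k'(w_j)\varphi\,(2\nabla\ell_j-b_j)\cdot\nabla w_j
-\int_0^T\!\!\io g(\ell_j)\zeta_k''(w_j)\varphi|\nabla w_j|^2\\
&+\int_0^T\!\!\io g(\ell_j)\zeta_k'(w_j)\Big(\varphi u_j-\varphi|\nabla w_j|^2-\nabla w_j\cdot\nabla\varphi\Big).
\end{align*}
The functions $g$ and $g'$ are bounded, and $|\zeta_k'|+|\zeta_k''|\le\frac Ck$. Therefore, Lemma~\ref{lem:basic} provides $C_1>0$, independent of both $j$ and $k$, with
\begin{equation}\label{error}
|E_{jk}|\le\frac{C_1}k.
\end{equation}

Now fix $k$ and write
\[
\zeta_k(w_j)b_j=\Big(\frac{u_j}{u_j+1}\,\frac{\zeta_k(w_j)}{v_j}\,S_j(x,t,u_j,v_j)\Big)\nabla v_j.
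\]
The matrix in parentheses is bounded by $Ke^{2k}/A$. It converges a.e.\ by \eqref{c1} and Definition~\ref{def:approx}, since $u<\infty$ and $v>0$ a.e. Hence Lemma~\ref{lem:strong} implies
\[
\zeta_k(w_j)b_j\to\zeta_k(w)b\qquad\text{in }L^2(\Omega\times(0,T)).
\]
Together with \eqref{c1} and \eqref{c2}, this allows us to pass to the limit in all summands of $\zeta_k(w_j)Q(\ell_j,b_j)$ except for
\[
\omega_j|\nabla\ell_j|^2,\qquad\omega_j:=\zeta_k(w_j)\big(g'(\ell_j)-g''(\ell_j)\big)\varphi\ge0.
\]
The weights $\omega_j$ are uniformly bounded and converge a.e.\ to the corresponding weight $\omega$. Thus $\sqrt{\omega_j}\nabla\ell_j\rightharpoonup\sqrt\omega\nabla\ell$ in $L^2(\Omega\times(0,T))$, and the integral of this summand is lower semicontinuous.

The left-hand side of \eqref{cutid} converges as well, so that by \eqref{error},
\[
-\int_0^T\!\!\io g(\ell)\zeta_k(w)\varphi_t-\io g(\ln(u_0+1))\zeta_k\Big(\ln\frac A{v_0}\Big)\varphi(\cdot,0)\ge\int_0^T\!\!\io\zeta_k(w)Q(\ell,b)-\frac{C_1}k.
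\]
Finally, $w$ and $\ln v_0$ are finite a.e., and $Q(\ell,b)$ is integrable because $\nabla\ell$ and $b$ are square integrable. Dominated convergence as $k\to\infty$ gives \eqref{gsuper}.
\end{proof}

The constant $C_1$ depends on $g$, but it no longer appears in \eqref{gsuper}. We may therefore remove the second truncation too.

\begin{lem}\label{lem:limit}
Every approximating sequence has a subsequence which converges, as in Lemma~\ref{lem:conv}, to a global generalized solution of \eqref{sys}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:conv} and Lemma~\ref{lem:strong}, only \eqref{super} remains to be shown. Fix $g_1$ as in Lemma~\ref{lem:cut} with $g_1'=1$ near $0$, and let $g_i(s):=ig_1(\frac si)$ for $i\in\N$. Then $0\le g_i(s)\le s$, the derivatives $g_i'$ and $g_i''$ are uniformly bounded, and $(g_i(s),g_i'(s),g_i''(s))\to(s,1,0)$ for every $s\ge0$. Hence \eqref{super} follows from \eqref{gsuper} by dominated convergence.
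\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Apply Lemma~\ref{lem:limit} to the sequence from Lemma~\ref{lem:approx}.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{sec:ws}

We first observe that generalized solutions satisfy an exact balance for $\ln v$, regardless of whether they conserve mass.

\begin{lem}\label{lem:log}
Every global generalized solution satisfies
\begin{equation}\label{logid}
\io\ln v(\cdot,t)=\io\ln v_0+\int_0^t\!\!\io|\nabla\ln v|^2-\int_0^t\!\!\io u\qquad\text{for a.e. }t>0.
\end{equation}
\end{lem}

\begin{proof}
For $\eta>0$, let $v^\eta(\cdot,t):=e^{\eta\Delta}v(\cdot,t)\ge0$. Applying \eqref{weakv} to test functions of the form $e^{\eta\Delta}\varphi$, we see that $v^\eta$ is Lipschitz continuous in time with values in $C^0(\Ob)$ and that
\[
v^\eta_t=\Delta v^\eta-e^{\eta\Delta}(uv),\qquad\partial_\nu v^\eta=0,\qquad v^\eta(\cdot,0)=e^{\eta\Delta}v_0.
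\]
We test this equation with $\frac1{v^\eta+\varepsilon}$ for $\varepsilon>0$. As $\eta\searrow0$, we have $v^\eta\to v$ in $L^2_\loc([0,\infty);W^{1,2}(\Omega))$ and $e^{\eta\Delta}(uv)\to uv$ in $L^1_\loc(\Ob\times[0,\infty))$. Consequently,
\[
\io\ln(v(\cdot,t)+\varepsilon)=\io\ln(v_0+\varepsilon)+\int_0^t\!\!\io\frac{|\nabla v|^2}{(v+\varepsilon)^2}-\int_0^t\!\!\io\frac{uv}{v+\varepsilon}
\]
for a.e.\ $t>0$. Monotone convergence as $\varepsilon\searrow0$ yields \eqref{logid}.
\end{proof}

As a by-product, we can identify the lost mass with the defect in the convergence of $\nabla\ln v_j$.

\begin{lem}\label{lem:defect}
In the situation of Lemma~\ref{lem:limit}, for a.e.\ $T>0$,
\[
\lim_{j\to\infty}\int_0^T\!\!\io|\nabla\ln v_j-\nabla\ln v|^2=\int_0^T\Big(\io u_0-\io u(\cdot,t)\Big)\,\mathrm dt.
\]
\end{lem}

\begin{proof}
By \eqref{wid}, \eqref{c3} and \eqref{logid}, the difference $\int_0^T\!\io|\nabla w_j|^2-\int_0^T\!\io|\nabla w|^2$ converges to the right-hand side. The claim then follows from \eqref{c2}.
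\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $(u,v)$ be a generalized solution, and let $(\tu,\tv)$ be the strong solution, with associated quantities $\tilde\ell$ and $\tilde b$. We fix $T'<T$ and allow constants to depend on $T'$ and on both solutions. With
\[
\theta(s):=e^s-1-s,\qquad z:=\ell-\tilde\ell,\qquad y:=\ln v-\ln\tv,
\]
we consider the nonnegative functions in $L^1((0,T'))$ given by
\[
H(t):=\io(\tu+1)\theta(z)=\io(u-\tu)-\io(\tu+1)z,\qquad G(t):=\io\theta(y).
\]
By mollification and a cutoff in time, \eqref{super} and \eqref{weakv} extend to Lipschitz test functions on $\Ob\times[0,t]$, with the usual terminal term, for a.e.\ $t<T'$.

\emph{Step 1: The cell density.}
Taking $\varphi=\tu+1$ in \eqref{super} gives
\[
\io(\tu+1)\ell\,\Big|_0^t\ge\int_0^t\!\!\io\tu_t\ell+\int_0^t\!\!\io(\tu+1)(\nabla\ell-b)\cdot\nabla z.
\]
Since $\tu$ conserves mass, $\io(\tu+1)\tilde\ell\,\big|_0^t=\int_0^t\!\io\tu_t\tilde\ell$. We subtract this identity and use \eqref{strongeq} with $\psi=z$ to find that
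\[
\io(\tu+1)z\,\Big|_0^t\ge\int_0^t\!\!\io(\tu+1)\nabla z\cdot\big(\nabla z-(b-\tilde b)\big)\ge-\frac14\int_0^t\!\!\io(\tu+1)|b-\tilde b|^2.
\]
The initial data agree, and $\io(u-\tu)\le0$ by \eqref{mass}. Thus
\begin{equation}\label{H}
H(t)\le C\int_0^t\!\!\io|b-\tilde b|^2.
\end{equation}

\emph{Step 2: The signal.}
We choose $\varphi=1/\tv$ in \eqref{weakv} and $\psi=v/\tv^2$ in the equation for $\tv$. This results in
\[
\io e^y\,\Big|_0^t=\int_0^t\!\!\io e^y\big(2\nabla\ln\tv\cdot\nabla y-(u-\tu)\big).
\]
On the other hand, \eqref{logid} and its analogue for $\tv$ show that
\[
\io y\,\Big|_0^t=\int_0^t\!\!\io\big(|\nabla y|^2+2\nabla\ln\tv\cdot\nabla y-(u-\tu)\big).
\]
Subtracting, we obtain
\begin{equation}\label{G}
G(t)+\int_0^t\!\!\io|\nabla y|^2=\int_0^t\!\!\io(e^y-1)\big(2\nabla\ln\tv\cdot\nabla y-(u-\tu)\big).
\end{equation}

\emph{Step 3: Conclusion.}
On $\Omega\times(0,T')$, the functions $\tu$, $\ln\tv$ and $\nabla\ln\tv$ are bounded, and $y$ is bounded from above. Since $v-\tv=\tv(e^y-1)$ and $u-\tu=(\tu+1)(e^z-1)$, it follows that
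\[
|v-\tv|^2+(e^y-1)^2\le C\theta(y),\qquad\min\{|u-\tu|,|u-\tu|^2\}\le C\theta(z).
\]
Distinguishing whether or not $|u-\tu|\le1$, we infer that $|(e^y-1)(u-\tu)|\le C(\theta(y)+\theta(z))$. Hence, by \eqref{G} and Young's inequality,
\begin{equation}\label{G2}
G(t)+\frac12\int_0^t\!\!\io|\nabla y|^2\le C\int_0^t(G+H).
\end{equation}
Moreover, $\frac u{u+1}S$ is bounded and locally Lipschitz continuous in $(u,v)$, while $(\tu,\tv)$ ranges over a compact subset of $[0,\infty)\times(0,\infty)$. Therefore,
\[
|b-\tilde b|^2\le2K^2|\nabla y|^2+C\min\{1,|u-\tu|^2+|v-\tv|^2\}\le2K^2|\nabla y|^2+C(\theta(y)+\theta(z)).
\]
Inserting this into \eqref{H} and using \eqref{G2}, we arrive at $G(t)+H(t)\le C\int_0^t(G+H)$ for a.e.\ $t<T'$. Gr\"onwall's inequality shows that $G=H=0$ a.e.
\end{proof}

\section{Proof of Theorem~\ref{th3}}

Let $n\ge3$, $\Omega=B_1(0)$ and $r=|x|$. We fix
\[
\kappa:=\frac1{8(n+4)},\qquad\lambda:=4\kappa,\qquad k:=4n+4,
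\]
and then $T>0$ so small that
\begin{equation}\label{T}
T\le\frac{\kappa^k}2\qquad\text{and}\qquad T^{-1/2}\ge3^{k+1}2^n|\Omega|.
\end{equation}
For a parameter $\sigma\in[0,T)$, the radius of the aggregate and the width of its edge will be
\[
R(t):=\max\{T-t,\sigma\}\qquad\text{and}\qquad h(t):=R(t)^{5/4}.
\]
Here $t\ge0$ if $\sigma>0$, and $0\le t<T$ if $\sigma=0$. We note that $-1\le\dot R\le0$, $2h\le\kappa R$ and $|\dot h|\le\frac{5h}{4R}\le1$. Constants in this section depend on $n$ only.

With $d:=(r-R)_+$ and $D:=h+d$, we define
\[
B:=R^{-n}\Big(\frac hD\Big)^k,\qquad B_*(t):=B\big|_{r=(1+\kappa)R},\qquad f:=(B-B_*)_+,\qquad I(t):=\io f,
\]
and prescribe the cell density by
\begin{equation}\label{U}
u:=1+\frac fI.
\end{equation}
This function is locally Lipschitz continuous, radially nonincreasing and equal to $1$ for $r\ge(1+\kappa)R$. It has the constant mass $|\Omega|+1$, and $u_0:=u(\cdot,0)$ does not depend on $\sigma$. We begin by estimating the drift needed to realize this evolution.

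\begin{lem}\label{lem:flux}
Let $J(r,t):=r^{1-n}\int_0^rs^{n-1}u_t(s,t)\,\mathrm ds$. Then $u_r=J=0$ for $r>(1+\kappa)R$, and
\begin{equation}\label{flux}
|u_r-J|\le C\,u\,\frac r{RD}\qquad\text{for }0<r<(1+\kappa)R.
\end{equation}
Moreover, $-u_r\ge h^{-3}$ for $0<d<2h$.
\end{lem}

\begin{proof}
The first claim follows from the conservation of mass. By \eqref{T}, we have $B_*\le\kappa^{-k}R\le\frac12$, whence $\frac12|\Omega|\le I\le2^n|\Omega|$ and $B\le Cu$.

Next, $|\dot B_*|\le CB_*/R$, and on the support of $f$ we have $B_*\le B$ and $D\le R$. Direct differentiation therefore gives
\begin{equation}\label{ft}
|f_t|\le C\frac BR\quad\text{for }r<R,\qquad|f_t|\le C\frac BD\quad\text{for }R<r<(1+\kappa)R.
\end{equation}
Since $\int_r^\infty\frac BD\,\mathrm ds=\frac1kB(r,t)$ for $r\ge R$, this implies $|\dot I|\le C/R$. Consequently, \eqref{ft} also holds for $u_t$.

We integrate $s^{n-1}u_t$ over $(0,r)$ if $r\le R$, and over $(r,(1+\kappa)R)$ otherwise. In both cases, $|J|\le CBr/R$. Furthermore, $u_r=0$ for $r<R$ and $-u_r=\frac{kB}{ID}$ for $R<r<(1+\kappa)R$. As $D\le1$, this proves \eqref{flux}.

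Finally, if $0<d<2h$, then $D\le3h$ and thus
\[
-u_r\ge\frac{R^{-n}}{3^{k+1}2^n|\Omega|\,h}\ge h^{-3},
\]
because $R^{-n}h^2=R^{5/2-n}\ge T^{-1/2}$. This is the only place where $n\ge3$ is needed.
\end{proof}

Let $v_0$ be a smooth, positive, radially nondecreasing function on $\Ob$ which is constant near $\partial\Omega$ and satisfies $(\ln v_0)_r\ge T^{-9/4}r$ for $r\le\frac12$. We let $v$ be the solution of the linear problem
\[
v_t=\Delta v-uv,\qquad\partial_\nu v=0,\qquad v(\cdot,0)=v_0.
\]
By parabolic regularity theory \cite{LSU}, $v$ is radial, positive and of class $C^{2,1}$ up to the boundary and up to $t=0$. Its gradient turns out to be as large as \eqref{flux} requires.

\begin{lem}\label{lem:grad}
The function $p:=(\ln v)_r$ satisfies $p\ge\frac r{16RD}$ for $0<r<(1+\kappa)R$.
\end{lem}

\begin{proof}
On compact time intervals, $\nabla(uv)$ is bounded, and $u=1$ near $\partial\Omega$. Hence $\nabla v$ has square integrable time derivatives and second space derivatives, and
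\[
\mathcal Pp:=p_t-p_{rr}-\frac{n-1}rp_r+\frac{n-1}{r^2}p-2pp_r=-u_r\ge0\qquad\text{a.e.}
\]
Also, $p_r$ is bounded on such intervals, and $p=0$ for $r\in\{0,1\}$.

We will use the following comparison argument. Let $\up$ be locally bounded, with locally bounded derivatives $\up_t,\up_r,\up_{rr}$, vanish at $r=0$, and satisfy $\up\le p$ for $t=0$ and for $r=1$. Assume that $\mathcal P\up\le-u_r$ wherever $y:=\up-p$ is positive. On that set,
\[
y_t-y_{rr}-\frac{n-1}ry_r\le2\up y_r+2p_ry,
\]
so that testing with $r^{n-1}y_+$ and applying Gr\"onwall's inequality yields $\up\le p$. The choice $\up=0$ shows that $p\ge0$.

Now let
\[
\rho:=\sqrt{h^2+d^2},\qquad Z:=\frac1\rho-\frac1{\lambda R},\qquad\up:=\frac r{8R}Z.
\]
This function is $C^1$ across $r=R$, negative for $r\ge2R$, and lies below $p$ at $t=0$ by the choice of $v_0$. Since $p\ge0$, it suffices to verify $\mathcal P\up\le-u_r$ where $Z>0$. There we have $d<\rho<\lambda R$, $r\le2R$ and $Z\le\frac1\rho$. A computation gives
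\begin{equation}\label{P}
\frac{8R}r\mathcal P\up=Z_t-\frac{\dot R}RZ-Z_{rr}-\frac{n+1}rZ_r-\frac1{4R}Z^2-\frac r{4R}ZZ_r,
\end{equation}
and $Z_t\le|\rho_t|/\rho^2$ because $\dot R\le0$.

For $r<R$, we have $\rho=h$, $Z_r=Z_{rr}=0$ and $Z\ge\frac1{2h}$. As $h\le\frac1{36}$, the right-hand side of \eqref{P} is at most
\[
\frac5{4hR}+\frac1{hR}-\frac1{16h^2R}\le0.
\]

For $r>R$, we have $|\rho_t|\le2$, $Z_r=-d/\rho^3$ and $Z_{rr}=(2d^2-h^2)/\rho^5$. The right-hand side of \eqref{P} is therefore at most
\[
\frac3{\rho^2}-Z_{rr}+\frac{(n+1)\lambda}{\rho^3}+\frac1{2\rho^3}\le\frac{(n+4)\lambda+\frac12}{\rho^3}-Z_{rr}=\frac{2h^2-d^2}{\rho^5}.
\]
If $d\ge2h$, this is negative. If $0<d<2h$, it is at most $2h^{-3}$, so that $\mathcal P\up\le\frac12h^{-3}\le-u_r$ by Lemma~\ref{lem:flux}.

We conclude that $p\ge\up$. For $r<(1+\kappa)R$, the inequalities $\rho\le D\le2\kappa R=\frac12\lambda R$ imply $Z\ge\frac1{2D}$, and the claim follows.
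\end{proof}

It remains to read off the sensitivity.

\begin{proof}[Proof of Theorem~\ref{th3}]
For $\sigma\in[0,T)$, we define
\[
\chi_\sigma:=\frac{u_r-J}{up}\quad\text{for }0<r<(1+\kappa)R,\qquad\chi_\sigma:=0\quad\text{otherwise},
\]
and extend $\chi_0$ by zero to $t\ge T$. By Lemma~\ref{lem:flux} and Lemma~\ref{lem:grad}, these functions are bounded uniformly in $\sigma$. By construction,
\[
\nabla u-u\chi_\sigma\nabla\ln v=J\frac xr\qquad\text{and}\qquad u_t=\nabla\cdot\Big(J\frac xr\Big),
\]
where $J$ vanishes near $\partial\Omega$. Hence $(u,v)$ is a strong solution for the sensitivity $\chi_\sigma\,\mathrm{Id}$. It exists on $[0,T)$ if $\sigma=0$ and is global if $\sigma>0$.

Let $\chi:=\chi_0$. For $\sigma=0$, the function $u(\cdot,t)-1$ is nonnegative, has integral $1$ and is supported in $B_{2(T-t)}(0)$. This proves (i).

For (ii), take $\sigma_j:=\frac T{j+1}$ and denote the corresponding solutions by $(u_j,v_j)$. For $t<T-\sigma_j$, we have $\chi_{\sigma_j}=\chi$. At later times, $\chi_{\sigma_j}$ and $u_j-1$ are supported in $B_{2\sigma_j}(0)$. Thus $\chi_{\sigma_j}\to\chi$ a.e., and $(u_j,v_j)_{j\in\N}$ is an approximating sequence. By Lemma~\ref{lem:limit}, a subsequence converges a.e.\ to a global generalized solution. Its first component equals $1$ a.e.\ for $t>T$ and therefore has mass $|\Omega|=\io u_0-1$.
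\end{proof}

\end{document}
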